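# On the finite dimensions of $p$-Bergman spaces of balanced domains in $\mathbb C^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the least positive finite dimension of the $p$-Bergman space of a pseudoconvex balanced domain in $\mathbb C^2$ tends to infinity as $p$ decreases to $4$. For every $p>4$ all sufficiently large dimensions occur, and for $p\ge30$ all dimensions occur.

## 0. Introduction

Wiegerinck proved that the Bergman space of a planar domain is either trivial or infinite dimensional (see [Wie]). Whether the same holds for pseudoconvex domains in $\mathbb C^n$ was open for a long time. Positive answers were found for some Hartogs domains (see [Juc]) and for balanced domains in $\mathbb C^2$ (see [Pfl-Zwo]). A counterexample was recently given by Y. Yuan (see [Yua]). For $p>2$ every positive integer is the dimension of the $p$-Bergman space of some pseudoconvex domain in $\mathbb C^2$ (see [Bha-Gan-Nan]).

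For pseudoconvex balanced domains in $\mathbb C^2$ the critical exponent is $4$: the dichotomy holds for $2\le p<4$ and fails for $p>4$ (see [Dim]). Section 6 of [Dim] asks whether, for $p>4$, every positive integer is the dimension of the $p$-Bergman space of such a domain.

We answer this question. The answer is negative for $p$ close to $4$ and positive for large $p$. For any fixed $p>4$ there are only finitely many exceptions. The negative part follows from a rigidity property of Hermite's identity $\lfloor x\rfloor=\sum_{j\ge1}\lfloor 2^{-j}x+\frac12\rfloor$.

## 1. Definitions and statement of results

We write $\{t\}$ for the fractional part of $t$, $\|t\|$ for its distance to $\mathbb Z$, and $t^+:=\max(t,0)$.

For a domain $D\subset\mathbb C^2$ let $A^p(D)$ be the space of holomorphic functions in $L^p(D)$. The domain is *balanced* if $\lambda D\subset D$ for $|\lambda|\le1$. Then $D=\{h<1\}$, where $h$ is the Minkowski functional, and $D$ is pseudoconvex exactly when $\log h$ is plurisubharmonic. Since $A^p(\mathbb C^2)=\{0\}$, we assume $h\not\equiv0$. Put
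$$
\mathcal D(p):=\{\dim A^p(D):\ D\subset\mathbb C^2\text{ pseudoconvex and balanced}\}\setminus\{0,\infty\}.
$$

The following result is known. We shall not use it.

**Theorem 1** (see [Dim]). *The set $\mathcal D(p)$ is empty for $2\le p<4$ and non-empty for $4<p<\infty$.*

Our main result is the following.

**Theorem 2.**

(i) *For every integer $d\ge1$ there is $p_d>4$ such that $\mathcal D(p)\cap\{1,\dots,d\}=\emptyset$ for $4\le p<p_d$.*

(ii) *For $4<p<\infty$ the set $\mathcal D(p)$ contains all sufficiently large integers.*

(iii) *For $30\le p<\infty$ the set $\mathcal D(p)$ contains all positive integers.*

From now on $4\le p<\infty$, $c:=2/p$ and $\eta:=\frac12-c$. The Riesz measures of $\log h(1,\cdot)$ and $\log h(\cdot,1)$ define a probability measure on $\mathbb P^1$. We call the masses $a_1\ge a_2\ge\dots$ of its atoms the *masses of $D$*. Any positive numbers with $\sum a_j=1$ are the masses of some domain: take $h(z)=\prod_j|z_2-z_1/j|^{a_j}$.

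The numbers $(i+c)/a_j$, $i=0,1,\dots$, are the *nodes* of $a_j$. The number of nodes in $[0,x]$, counted with multiplicity, is
$$
N(x):=\sum_j\big(\lfloor a_jx-c\rfloor+1\big).
$$

**Proposition 3** (cf. [Pfl-Zwo], [Dim]). *We have*
$$
\dim A^p(D)=\sum_{m\ge0}\delta(m)^+,\qquad \delta(m):=m+1-N(m+2c).
$$

Let $s(t)$ be the representative of $t$ modulo $1$ in $(c-1,c]$. Its mean value is $-\eta$. For $c=\frac12$ we denote this function by $\sigma$. Put
$$
\Phi(x):=\sum_js(a_jx)=x\sum_ja_j-N(x-),\qquad x\ge0 .
$$
The main step in the proof of Theorem 2 is the following result.

**Theorem 4.** *For every $d\ge1$ there is $\eta_d>0$ with the following property. Let $0\le\eta<\eta_d$ and let $a_1\ge a_2\ge\dots>0$ be an infinite sequence with sum $1$. Assume that*
$$
\Phi\le d+1\ \text{ and the set }\{\Phi>1\}\text{ is covered by $d$ intervals of length }1.\tag{H}
$$
*Then $a_j=2^{-j}$ for all $j$.*

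## 2. Auxiliary results

We include the proof of the dimension formula.

*Proof of Proposition 3.* Averaging over rotations shows that the homogeneous parts of a function from $A^p(D)$ belong to $A^p(D)$. For a homogeneous polynomial $P$ of degree $m$,
$$
\int_D|P|^p=\frac{2\pi}{pm+4}\int_{\mathbb C}|P(1,\zeta)|^p\,h(1,\zeta)^{-(pm+4)}\,dA(\zeta).
$$
Finiteness of this integral is a local condition on $\mathbb P^1$.

Near a point $\zeta_0$ of mass $a\ge0$ write $\log h(1,\zeta)=a\log|\zeta-\zeta_0|+v$, where $v$ is subharmonic and has no mass at $\zeta_0$. Then $v$ is bounded above, and every positive power of $e^{-v}$ is integrable near $\zeta_0$. By Hölder's inequality, the integral converges near $\zeta_0$ if and only if $p\operatorname{ord}_{\zeta_0}P-(pm+4)a>-2$. Equivalently,
$$
\operatorname{ord}_{\zeta_0}P\ge\lfloor a(m+2c)-c\rfloor+1.
$$
The polynomials satisfying all these conditions form a space of dimension $\delta(m)^+$. ∎

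**Lemma 5.** *Suppose that $1\le\dim A^p(D)\le d$. Then $D$ has infinitely many masses, their sum is $1$, they satisfy* (H)*, and they are not the sequence $(2^{-j})$.*

*Proof.* We have $N(x)/x\to\sum a_j\le1$, so Proposition 3 gives $\sum a_j=1$.

Suppose that there are finitely many masses, and let $\delta(m_0)\ge1$. By Dirichlet's theorem there are infinitely many $q\in\mathbb N$ for which all $\|qa_j\|$ are as small as we wish. The integers nearest to the $qa_j$ then add up to $q$. Since $\lfloor\cdot\rfloor$ is upper semicontinuous, $\delta(m_0+q)\ge\delta(m_0)$ for all these $q$, a contradiction.

If $a_j=2^{-j}$, then to each integer $n=(2i+1)2^{j-1}$ corresponds the node $(i+c)2^j\le n-2\eta$. Hence $N(m+2c)\ge m+1$ for all $m$, and the dimension is $0$.

Finally, let $\Phi(x)>1$ and $n<x\le n+1$, $n\in\mathbb Z$. Then $n\ge1$ and
$$
\delta(n-1)\ge n-N(x-)\ge\Phi(x)-1>0.
$$
This gives (H). ∎

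For a sequence as in Theorem 4 put $a_0:=1$ and
$$
r_j:=\sum_{i>j}a_i,\qquad \Phi_j(x):=\sum_{i>j}s(a_ix),\qquad
\psi_j:=a_{j-1}-2a_j,\qquad V_k:=\sum_{j=1}^k|\psi_j| .
$$
Thus $\Phi_0=\Phi$ and $r_j-a_j=\psi_1+\dots+\psi_j$. We shall repeatedly use that
$$
\Phi_j(x)-r_jx\ \text{ is integer valued, non-increasing, and zero on }[0,c/a_{j+1}].\tag{1}
$$
Define
$$
w(t):=\tfrac1{12}\|t\|-4\min(\|t\|,\eta).
$$

The first $k$ terms of $\Phi$ have mean $-k\eta$, which need not be small. The next lemma avoids this loss by moving the point slightly.

**Lemma 6.** *Let $\eta\le1/200$, $k\ge1$, and $|\psi_j|\le a_j/10$ for $2\le j\le k$. Then for every $x\ge c/a_k$ there is a positive $x'\in[x-3/a_k,x]$ such that*
$$
\Phi(x')\ge\Phi_k(x)+\sum_{j=2}^kw(\psi_jx)-4\eta-\frac{15V_k}{a_k}.
$$

*Proof.* Since $a_{j-1}\ge1.9\,a_j$ for $2\le j\le k$, we have $\sum_{j=1}^k1/a_j\le3/a_k$.

We define $x_k:=x\ge x_{k-1}\ge\dots\ge x_0=:x'$. Given $x_j\ge c/a_j$, write $a_jx_j=i+c+t_j$ with an integer $i\ge0$ and $t_j\in[0,1)$. Put $\rho_j:=t_j-c$.

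- If $\rho_j\ge3\eta$, we *stay*: $x_{j-1}:=x_j$ and $g_j:=\rho_j-2\eta$. In this case $s(a_jx_{j-1})=g_j$.
- If $\rho_j<3\eta$, we *move*: $x_{j-1}:=x_j-t_j/a_j$ and $g_j:=-\rho_j$. In this case $s(a_jx_{j-1})=c$.

In both cases $x_{j-1}\ge c/a_j$. By (1) and $r_j\le a_j+V_k$,
$$
\Phi_{j-1}(x_{j-1})\ge\Phi_j(x_j)+g_j-V_k/a_j.\tag{2}
$$

For $2\le j\le k$ put $\varphi_j:=\psi_jx_{j-1}$. Since $\rho_j\equiv a_jx_j+2\eta$ modulo $1$, we have
$$
\rho_{j-1}\equiv\varphi_j\ \text{ after a move},\qquad
\rho_{j-1}\equiv2\rho_j-2\eta+\varphi_j\ \text{ after a stay}.
$$
In particular $\sum\|\varphi_j\|\le3\sum|\rho_j|$.

Call $j$ *bad* if $0<\rho_j<3\eta$. For bad $j$ we have $g_j=\frac13\rho_j-\frac43\rho_j$, and for the other $j$ we have $g_j\ge\frac13|\rho_j|$. Suppose that $j-1$ is bad, where $2\le j\le k$. There are three possibilities.

- Step $j$ was a move. Then $\rho_{j-1}=\|\varphi_j\|$.
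- Step $j$ was a stay and $\rho_j\le\frac14$. Then $2\rho_j-2\eta\in[4\eta,\frac12]$, so $\|\varphi_j\|\ge\eta$.
- Step $j$ was a stay and $\rho_j>\frac14$. Then $\rho_{j-1}\le12\eta\rho_j$.

In every case $\rho_{j-1}\le3\min(\|\varphi_j\|,\eta)+12\eta|\rho_j|$. Allowing also for a bad index $k$, we get
$$
\sum g_j\ge\big(\tfrac13-16\eta\big)\sum|\rho_j|-4\sum\min(\|\varphi_j\|,\eta)-4\eta
\ge\sum_{j=2}^kw(\varphi_j)-4\eta .
$$
The function $w$ is $4$-Lipschitz and $|\varphi_j-\psi_jx|\le3|\psi_j|/a_k$. It remains to sum the inequalities (2). ∎

**Lemma 7.** *There is $\mu>0$ such that, for all sufficiently small $\eta$,*
$$
\int_u^Us(t)\,t^{-3/2}dt\ge0\qquad(0<u\le\tfrac1{16},\ U\ge u),
$$
$$
\frac{\sqrt u}2\int_u^\infty w(t)\,t^{-3/2}dt\ge\mu\min(1,\sqrt u)\qquad(u>0).
$$

*Proof.* The first inequality is clear for $U\le\frac14$. The primitive of $\sigma$ is $\frac12\|t\|^2$, so for $U\ge\frac14$ integration by parts gives
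$$
\int_0^U\sigma(t)t^{-3/2}dt\ge\tfrac34\int_0^{1/4}t^{-1/2}dt=\tfrac34.
$$
Replacing $\sigma$ by $s$ changes the integral by $O(\eta)$, uniformly in $U$. The integral over $[0,u]$ equals $2\sqrt u\le\frac12$. This proves the first inequality.

For the second, the function $u\mapsto\frac{\sqrt u}2\int_u^\infty\|t\|t^{-3/2}dt$ is positive and continuous. It is comparable to $\sqrt u$ near $0$ and tends to $\frac14$ at infinity. The same expression for $\min(\|t\|,\eta)$ is at most $\min(\eta,2\sqrt{\eta u})\le2\sqrt\eta\min(1,\sqrt u)$. ∎

The next lemma uses a standard positive-definiteness argument for Fourier–Bohr coefficients.

**Lemma 8.** *Let $b_1\ge b_2\ge\dots>0$ be an infinite summable sequence, and suppose that $F(x):=\sum_j\sigma(b_jx)\le C$ for $x\ge0$. Then for $\lambda\neq0$*
$$
\widehat F(\lambda):=\lim_{T\to\infty}\frac1T\int_0^TF(x)e^{-2\pi i\lambda x}dx
=-\frac1{2\pi i\lambda}\sum_{j:\ \lambda/b_j\in\mathbb Z}(-1)^{\lambda/b_j}b_j,\tag{3}
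$$
*and*
$$
\limsup_{T\to\infty}\frac1T\int_0^TF\ge\frac12.\tag{4}
$$

*Proof.* The function $F$ is $o(x)$, has constant slope, and jumps by $-1$ at each node. At most $2b_jT$ nodes of $b_j$ lie in $[0,T]$. Integration by parts and dominated convergence give (3). Moreover,
$$
B(T):=\frac1T\int_0^TF=\sum_j\frac{\|b_jT\|^2}{2b_jT}\ge0 .
$$

We claim that $\widehat F(b_j)\to0$. The weight $C-F$ is non-negative and its means are at most $C$. For distinct $\lambda_1,\dots,\lambda_n>0$, the Cauchy–Schwarz inequality with this weight gives
$$
\Big(\sum_\nu|\widehat F(\lambda_\nu)|\Big)^2\le C\Big(nC+\sum_{\nu\ne\nu'}|\widehat F(\lambda_\nu-\lambda_{\nu'})|\Big).
$$
By (3), for fixed $\lambda>0$ we have $\widehat F(\lambda')\to0$ as $\lambda'\to\lambda$, $\lambda'\ne\lambda$. Suppose that $|\widehat F(b_j)|\ge\varepsilon$ for infinitely many $j$. Among these $b_j$ we can choose $\lambda_1,\dots,\lambda_n$ decreasing so fast that the last sum is at most $1$. Then $n^2\varepsilon^2\le C(nC+1)$ for every $n$, which is absurd. The claim follows.

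In the sum (3) for $\lambda=b_j$, the index $j$ contributes $-b_j$, and all positive terms have indices greater than $j$. Hence $R_j:=\sum_{i>j}b_i\ge(1-o(1))b_j$, and so $R_{j-1}\le(2+o(1))R_j$. Evaluating $F$ at $1/(2b_{j+1})$ gives $b_{j+1}\ge R_j/(2C+j)$. Therefore $b_j\ge2^{-j(1+o(1))}$.

Finally,
$$
\int_0^\infty\frac{\|u\|^2}{u^2}\,du=\int_0^{1/2}\frac{\pi^2u^2}{\sin^2\pi u}\,du=\log2 .
$$
Consequently
$$
\int_1^TB(t)\frac{dt}t=\sum_j\int_{b_j}^{b_jT}\frac{\|u\|^2}{2u^2}\,du\ge\Big(\frac12-o(1)\Big)\log T,
$$
which implies (4). ∎

The last lemma reflects the positivity of the Hurwitz zeta function $\zeta(\theta,c)$ for small $\theta>0$. The examples in [Dim] rest on the same fact.

**Lemma 9.** *Let $\eta>0$. For sufficiently small $\theta\in(0,1)$, the sum $\sum_js(j^{-1/\theta}y)$ tends to $-\infty$ as $y\to\infty$.*

*Proof.* The variation of $t\mapsto s(t^{-1/\theta}y)$ on $[J,\infty)$ is $O(yJ^{-1/\theta})$. Take $J=\lceil y^{\theta/(1+\theta)}\rceil$. Then the sum differs by $O(J)=o(y^\theta)$ from
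$$
\int_0^\infty s(t^{-1/\theta}y)\,dt=y^\theta\cdot\theta\int_0^\infty s(u)u^{-1-\theta}du .
$$
As $\theta\to0$, the coefficient of $y^\theta$ tends to the mean value $-\eta$ of $s$. ∎

## 3. Proofs of Theorems 4 and 2

*Proof of Theorem 4.* Fix $d$ and suppose that there is a sequence of counterexamples with $\eta\to0$. We suppress its index and pass to subsequences freely. Limits and $o(1)$ refer to this sequence. For each counterexample
$$
\Theta:=\max_{j\ge1}|\psi_j|>0 .
$$

**Step 1: choice of scale.** We distinguish two cases.

*Case (I): $\Theta$ is bounded away from $0$.* Put $k:=0$.

*Case (II): $\Theta\to0$.* Let $K\ge160$ be a constant, fixed below, and let $k$ be the largest index with $a_k\ge K\Theta$. Then $k\to\infty$ and $K\Theta\le a_k\le(2K+1)\Theta$. Lemma 6 applies to $k$ and to all smaller positive indices.

In both cases $\Theta/a_k$ is bounded away from $0$. We shall contradict this.

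Consider Case (II). By Lemma 6 and (H),
$$
\Phi_k(x)+\sum_{j=2}^kw(\psi_jx)\le d+2+15V_k/a_k,\qquad x\ge1/a_k .
$$
For $Y\ge1/a_k$, integrate this over $[Y,T]$ against $\frac12\sqrt Y\,x^{-3/2}dx$. Apply Lemma 7, use $s\ge-1$ for the terms with $a_jY>\frac1{16}$, and let $T\to\infty$. We obtain
$$
\mu\sum_{j=2}^k\min\big(1,\sqrt{|\psi_j|Y}\big)\le d+2+\frac{15V_k}{a_k}+n(Y),\qquad
n(Y):=\#\{j>k:a_jY>\tfrac1{16}\}.\tag{5}
$$

Take $Y_0:=1/(160\,\Theta)$. The indices counted by $n(Y_0)$ satisfy $a_j>10\,\Theta$, hence $a_{j-1}\ge1.9\,a_j$. So $n(Y_0)\le2\log K$. The left side of (5) is at least $\mu Y_0(V_k-\Theta)$. For large $K$ it follows that $V_k\le C_0(d+\log K)\Theta$, with an absolute constant $C_0$. We now fix $K$ so large that
$$
15V_k/a_k\le0.01 .
$$

Call $Y$, depending on the counterexample, *admissible* if $Y\ge1/a_k$ and $n(Y)$ stays bounded. Let $Y$ be admissible, let $C\ge1$ be fixed, and let $0\le x\le CY$. Then (5) gives
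$$
\sum_{j=2}^k\min(\|\psi_jx\|,\eta)\le\sqrt{C\eta}\,\sum_{j=2}^k\min\big(1,\sqrt{|\psi_j|Y}\big)=o(1).
$$
Apply Lemma 6 with $k-L$ in place of $k$, where $L\ge0$ is fixed, and use (H). Uniformly for $1/a_k\le x\le CY$ we get
$$
\Phi_{k-L}(x)+\frac1{12}\sum_{j=2}^{k-L}\|\psi_jx\|\le1+d\,\mathbf 1_{Z_L}(x)+0.01\,\frac{a_k}{a_{k-L}}+o(1),\tag{6}
$$
where $Z_L$ is a set of measure at most $4d/a_{k-L}$. Taking $Y=Y_0$, we may use (6) on any bounded range of $a_kx\ge1$.

In Case (I), inequality (6) with $L=0$ holds for all $x\ge0$ directly by (H).

**Step 2: passage to the limit.** Put
$$
b_j:=\lim a_{k+j}/a_k,\qquad R:=\lim r_k/a_k .
$$
In Case (I) we have $R=1$. In Case (II) we have $|R-1|\le0.001$, because $|r_k-a_k|\le V_k$.

Since $a_{k+j}/a_k\le2/j$, only boundedly many masses have a node in a given bounded range of $a_kx$. Hence, outside a countable set,
$$
\Phi_k(x/a_k)\to F(x):=Rx-N_\infty(x).
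$$
Here $N_\infty(x)$ counts the points $(i+\frac12)/b_j<x$ with $b_j>0$. By (6), $F$ is bounded above. As $N_\infty(x)/x\to\sum b_j\le R$, it follows that $\sum b_j=R$. Thus $F(x)=\sum\sigma(b_jx)$.

**Step 3: all $b_j$ are positive.** Suppose that $b_J>0=b_{J+1}$, and put $l:=k+J$. Then $r_l/a_k\to0$.

We first find $x_1\le c/a_{l+2}$ with $\Phi_l(x_1)\ge\frac23$. Put $\beta:=r_{l+1}/r_l$. If $\beta\ge0.3$, take $x_1:=c/a_{l+1}$, for which $\Phi_l(x_1)=c/(1-\beta)$.

If $\beta<0.3$, put $x:=c/a_{l+2}$, so that $\Phi_{l+1}(x)\ge c$. Write $a_{l+1}x=i+c+t$ with an integer $i\ge0$ and $t\in[0,1)$. Take $x_1:=x$ if $t\ge1-\beta$, and $x_1:=x-t/a_{l+1}$ otherwise. By (1), in both cases $\Phi_l(x_1)\ge2c-\beta\ge\frac23$.

By (1) again, $x_1\ge2/(3r_l)$, and $\Phi_l\ge0.6$ on $I:=[x_1-1/(15r_l),x_1]$. Since $a_k|I|\to\infty$, the mean over $I$ of each $s(a_jx)$, $k<j\le l$, tends to $0$. So the mean of $\Phi_k$ over $I$ is at least $0.6-o(1)$.

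On the other hand, (6) holds on $I$, because in Case (II) the number $Y=1/(16a_{l+2})$ is admissible. So $\Phi_k\le1.02$ on $I\setminus Z_0$. By (1), on this set
$$
\Phi_k(x)\le1.02-\{1.02-r_kx\}.
$$
On $I\cap Z_0$, which has measure $o(|I|)$, we have $\Phi_k\le d+2$. Hence the mean of $\Phi_k$ over $I$ is at most $0.52+o(1)$, a contradiction.

Thus Lemma 8 applies to $F$.

**Step 4: $F(x)\le\{x\}$ outside a set of finite measure.** In Case (I) this follows from (6) and $F(x)\equiv x$ modulo $1$.

In Case (II) put
$$
\psi:=\lim\max_{2\le j\le k}|\psi_j|/a_k\le1/160.
$$
By (6) and Fatou's lemma, outside a set of finite measure we have
$$
F(x)\le u(x):=1.01-\|\psi x\|/12.
$$
Since $F(x)\equiv Rx$ modulo $1$, there we even have $F\le u-\{u-Rx\}$.

Suppose that $\psi>0$. Then $u$ has mean $1.01-\frac1{48}$. The slope of $u(x)-Rx$ differs from $-R$ by at most $1/1920$, so the lower mean of $\{u-Rx\}$ is at least $0.499$. The upper mean of $F$ is then less than $\frac12$, contrary to (4). Therefore $\psi=0$.

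It follows that $a_{k-i}/a_k\to2^i$ for fixed $i$. Almost everywhere $\sigma(t)=\{2t\}-\{t\}$, so
$$
\Phi_{k-L}(x/a_k)\to F(x)-\{x\}+\{2^Lx\}\qquad\text{for almost every }x.
$$
By (6), for $x\ge1$ outside a set of measure at most $4d\,2^{-L}$,
$$
F(x)-\{x\}\le1-\{2^Lx\}+2^{-L}.
$$
By the Borel–Cantelli lemma, for almost every $x\ge1$ this holds for all large $L$. Also $\limsup_L\{2^Lx\}=1$ almost everywhere. The assertion follows.

**Step 5: conclusion.** The function $G(x):=\{x\}-F(x)$ is bounded below, and it is non-negative outside a set of finite measure. By (4),
$$
\liminf_{T\to\infty}\frac1T\int_0^T|G|=0.\tag{7}
$$
Since $|G(x)|\ge\|(1-R)x\|$, we get $R=1$.

By (7), the functions $F$ and $\{x\}$ have the same coefficient at the frequency $1$. By (3) this means that
$$
\sum_{j:\ 1/b_j\in\mathbb Z}(-1)^{1/b_j}b_j=1.
$$
As $\sum b_j=1$, every $q_j:=1/b_j$ is an even integer. So $G=N_\infty-\lfloor x\rfloor$ is integer valued and constant between consecutive integers.

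Suppose that $q_j$ and $q_{j'}$, $j\ne j'$, have the same $2$-adic valuation. Then the progressions $q_j/2+q_j\mathbb Z$ and $q_{j'}/2+q_{j'}\mathbb Z$ share a progression. At each of its positive terms $G$ jumps by at least $1$, which contradicts (7). So the valuations are distinct, and $\sum1/q_j=1$ forces $b_j=2^{-j}$.

Hence $\psi_{k+j}=o(a_k)$ for each fixed $j\ge1$. Since $|\psi_{k+j}|\le a_{k+j-1}\le2a_k/(j-1)$ for $j\ge2$, this holds uniformly in $j$.

In Case (II) the indices $j\le k$ remain. By (5) with $Y=Y_0$, the sum $\sum_{j=2}^k\sqrt{|\psi_j|/a_k}$ is bounded. Together with $\psi=0$, this gives $\sum_{j=2}^k|\psi_j|=o(a_k)$. Since $R=1$, also
$$
\psi_1=r_k-a_k-\sum_{j=2}^k\psi_j=o(a_k).
$$

In both cases $\Theta=o(a_k)$, a contradiction. ∎

*Proof of Theorem 2* (i). Combine Lemma 5 with Theorem 4. ∎

*Proof of Theorem 2* (ii). Let $b_j:=j^{-1/\theta}$ be as in Lemma 9. Put $S:=\sum b_j$ and $F_0(y):=\sum s(b_jy)$. Choose $Y$ such that $F_0\le-1$ on $[Y,\infty)$.

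The function $F_0$ is upper semicontinuous and piecewise linear with slope $S$. So $\{F_0\ge0\}$ is a finite union of points and compact intervals, and it contains $[0,c]$. Choose $y_*$ in the last non-degenerate component, close to its right end, so that:

- $F_0$ is continuous and positive at $y_*$;
- the points $y_*(i+c)/c$, $i\ge1$, lie outside $\{F_0\ge0\}$.

This is possible because these points exceed $3y_*$, so only finitely many isolated points have to be avoided.

There are $\Delta,\kappa>0$ such that $F_0\ge\kappa$ in a neighbourhood of $W:=[y_*,y_*+\Delta]$, and $F_0\le-\kappa$ on all the intervals $\frac{i+c}cW$, $i\ge1$. We take $\Delta$ so small that $1/y_*-1/(y_*+\Delta)<1/Y$.

For $L,M\in\mathbb N$ and $z\in W^M$ consider the following numbers:
$$
L\text{ copies of each }b_j,\qquad \frac c{z_\nu},\qquad \frac c{y_*}-\frac c{z_\nu}\qquad(\nu=1,\dots,M).
$$
Their sum $Q:=LS+Mc/y_*$ does not depend on $z$. Omit zeros, divide by $Q$, and take a domain with these masses. Let $d(L,z)$ be the dimension of its $p$-Bergman space. With $y_m:=(m+2c)/Q$ we have
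$$
\delta(m)=2\eta+LF_0(y_m+)+E_z(y_m+),
$$
where $E_z$ is the sum of the $2M$ remaining sawtooth functions. In particular $|E_z|\le2M$.

Let $L$ be large in terms of $M$. Then, for every $z$, we have $\delta(m)>0$ when $y_m\in W$. We have $\delta(m)<0$ when $y_m\ge Y$, and also when $y_m\in\frac{i+c}cW$ with $i\ge1$. For all other $m$, the number $\delta(m)$ does not depend on $z$. Therefore, with $d_L:=d(L,(y_*,\dots,y_*))$,
$$
d(L,z)=d_L+\sum_{\nu=1}^M\#\{m:\ y_*\le y_m<z_\nu\}.
$$
So $d(L,z)$ takes every integer value in $[d_L,\,d_L+M(Q\Delta-1)]$.

Write $E$ for $E_z$ with all $z_\nu=y_*$. The variation of $(2\eta+LF_0+E)^+$ is $O(L+M)$. Hence
$$
d_L=Q\int_0^Y(2\eta+LF_0+E)^+dy+O(L+M).
$$
It follows that $d_L\to\infty$ and $|d_{L+1}-d_L|\le C_1(L+M)$, with $C_1$ independent of $L$ and $M$. Fix $M$ with $MS\Delta>2C_1$. Then $d_{L+1}\le d_L+M(Q\Delta-1)$ for all large $L$. So the above intervals cover all sufficiently large integers. ∎

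*Proof of Theorem 2* (iii). Here $c\le\frac1{15}$. Let $N_b$ be the counting function of the nodes of the sequence $b_j:=1/(j(j+1))$, whose sum is $1$. Clearly $N_b(y)=0$ for $y<2c$. We claim that
$$
N_b(y)\ge y\qquad\text{for }y\ge2c .
$$

For $y\le2$ this holds because the nodes $2c$ and $6c$ are less than $1$. Otherwise let $J(J+1)<y\le(J+1)(J+2)$ with $J\ge1$. The first $J$ terms contribute at least
$$
\sum_{j\le J}(b_jy-c)\ge y-2J-2.
$$
Each of the next $2J+2$ terms contributes at least $1$, because $c(3J+2)(3J+3)\le J(J+1)$. This proves the claim.

Given $d\ge1$, put $\varepsilon:=c/(2d+2c)$ and take a domain with masses
$$
\tfrac12-\varepsilon,\quad\tfrac12-\varepsilon,\quad2\varepsilon b_1,\quad2\varepsilon b_2,\ \dots
$$
With $y:=2\varepsilon(m+2c)$ we have
$$
\delta(m)=e(m)-N_b(y),\qquad e(m):=m-1-2\Big\lfloor\frac{m-y}2\Big\rfloor<y+1 .
$$

If $m\ge2d$, then $y\ge2c$, so the integer $\delta(m)$ is less than $1$. If $m<2d$, then $0<y<2c$ and $N_b(y)=0$. In this range $\delta(m)=1$ for even $m$ and $\delta(m)=0$ for odd $m$. By Proposition 3 the dimension equals $d$. ∎

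## 4. Concluding remarks

For every $p>4$ the set of positive integers missing from $\mathcal D(p)$ is finite. It is empty for $p\ge30$, and it contains an arbitrarily long initial segment when $p$ is close to $4$. Theorem 2 (i) allows $p=4$, so it also gives $\mathcal D(4)=\emptyset$, the endpoint not covered by Theorem 1.

The proof of Theorem 4 uses compactness and gives no rate for the growth of $\min\mathcal D(p)$. We have not tried to optimize the constant $30$.
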